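\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\problem}[3]{\begin{center}\small
\begin{tabular}{lp{0.78\textwidth}}\toprule
\multicolumn{2}{c}{\textsc{#1}}\\ \midrule
\textbf{Input:} & #2\\
\textbf{Question:} & #3\\ \bottomrule
\end{tabular}\end{center}}

\title{Vote Control for $r$-Approval in $k$-Peaked Elections: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Guo determined the complexity of constructive control by adding or deleting votes for $r$-Approval in $k$-peaked elections. With two peaks, control by adding votes is polynomial-time solvable for every constant $r$ and NP-complete when $r$ is part of the input, while control by deleting votes is NP-complete for every constant $r\ge3$. With three peaks, control by adding votes is NP-complete for every constant $r\ge4$. We give short, self-contained proofs of this classification. The algorithm is exhaustive search with one rule for discarding duplicates. All three hardness results come from one gadget made of three intervals, and no structural theorem about graphs is needed. Each proof treats all the relevant values of $r$, and both winner models, at once.
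\end{abstract}

\section{Introduction}

The outcome of an election depends on who takes part in it. Bartholdi, Tovey and Trick~\cite{BTT} asked how hard it is for a chair to exploit this, making a favorite candidate win by adding or deleting a limited number of votes. The answer depends both on the voting rule and on the preferences that voters may hold. The best-known restriction on preferences is Black's single-peaked domain~\cite{Black}: the candidates lie on an axis, and each voter's liking for them rises and then falls along it. Allowing $k$ peaks per vote interpolates between this domain and the unrestricted one.

Under $r$-Approval, a voter gives a point to each of her $r$ favorite candidates. For unrestricted preferences, Lin~\cite{Lin} showed that control by adding votes is polynomial-time solvable for $r\le3$ and NP-complete for $r\ge4$. For deleting votes, the corresponding ranges are $r\le2$ and $r\ge3$. For single-peaked preferences, Faliszewski et al.~\cite{FHHR} showed that both problems are polynomial-time solvable, even for unbounded $r$. Yang and Guo~\cite{YG} settled all the cases in between; see Table~\ref{tab}. We reprove this classification, which consists of Theorems~1, 2, 3 and~5 of~\cite{YG}. The additional parameterized results of that paper are not treated here.

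\begin{table}[ht]
\centering
\begin{tabular}{llccc}\toprule
 & & $k=1$ & $k=2$ & $k\ge3$\\ \midrule
adding votes & $r\le3$ & P & P & P\\
 & constant $r\ge4$ & P & \textbf{P} (Thm.~\ref{t:alg}) & \textbf{NP-c} (Thm.~\ref{t:av3})\\
 & $r$ in the input & P & \textbf{NP-c} (Thm.~\ref{t:av2}) & \textbf{NP-c} (Thm.~\ref{t:av2})\\ \midrule
deleting votes & $r\le2$ & P & P & P\\
 & constant $r\ge3$ & P & \textbf{NP-c} (Thm.~\ref{t:dv}) & \textbf{NP-c} (Thm.~\ref{t:dv})\\ \bottomrule
\end{tabular}
\caption{Vote control for $r$-Approval in $k$-peaked elections; NP-c means NP-complete. The bold entries are due to Yang and Guo~\cite{YG} and are proved below. The others are from~\cite{FHHR,Lin} and are not used in our proofs.}
\label{tab}
\end{table}

The algorithm in~\cite{YG} is developed for $r=4$ and then extended. It first guesses how many votes of each single-interval type are added. It then fills a table with twelve indices, using a recurrence with two cases and four side conditions. The hardness results for constant $r$ rest on a special 2-interval representation of graphs of maximum degree~3, built by an induction with many cases. The hardness result for unbounded $r$ starts from a different problem, in scheduling~\cite{Keil}. Yang~\cite{Yang} later obtained the hardness results for constant $r$ in narrower domains. That paper reduces from a restricted exact cover problem, develops an ordering property of cubic bipartite graphs for one of its results, and quotes the algorithm from~\cite{YG}.

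Our proofs rest on two points. First, after the votes are sorted, fewer than $3r$ candidates are shared between any prefix of the list and the rest. Partial solutions that agree on these candidates are interchangeable, so no preliminary guessing or score recurrence is needed. Second, all three hard cases express the same task: choose pairwise disjoint intervals, one from each of several families. One block of a ballot holds the interval, and another names its family. The ballots then have few peaks by construction, and no graph has to be laid out on the axis.

Several ingredients are known. Sorting the votes by their block away from the favorite candidate, and the sliding block of Section~\ref{s:av2}, are ideas of~\cite{YG}. The reformulation in Lemma~\ref{l:pack} appears in~\cite{YG,Yang}. Keeping one partial solution per boundary state is the usual principle of dynamic programming on narrow decompositions; compare~\cite{CG,FPRS} for integer programs. The hardness of interval selection is classical~\cite{NH,Keil,CS,Spieksma}. We include a proof in the style of the satisfiability reductions in that literature, using Tovey's replacement of variables~\cite{Tovey}. Our contribution is the shorter route from these ingredients to the whole classification. The only complexity result we assume is the NP-hardness of \textsc{3-Sat}~\cite{Karp}.

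\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. An \emph{interval} of a linearly ordered set is a set of consecutive elements.

\medskip\noindent\textbf{$r$-Approval.}
A \emph{vote} is a ranking of all the candidates, and its \emph{ballot} is the set of its first $r$ candidates. An election is a candidate set with a multiset of votes. The \emph{score} of a candidate is the number of ballots containing it. Put $\delta=1$ in the unique-winner model and $\delta=0$ in the nonunique-winner model. A candidate \emph{wins} if its score exceeds every other score by at least $\delta$.

\medskip\noindent\textbf{Single-peaked/$k$-peaked elections.}
Fix a linear order of the candidates, the \emph{axis} (called a harmonious order in~\cite{YG}). A vote is \emph{single-peaked} if no candidate is ranked below both a candidate on its left and a candidate on its right. Equivalently, every initial segment of the ranking is an interval. A vote is \emph{$k$-peaked} if the axis can be cut into at most $k$ intervals, called \emph{pieces}, such that its restriction to each piece is single-peaked.

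\begin{lemma}\label{l:ballot}
A set $S$ of $r$ candidates is the ballot of some $k$-peaked vote if and only if it is a union of at most $k$ intervals. Such a vote can be found in polynomial time.
\end{lemma}
\begin{proof}
The ballot of a $k$-peaked vote meets each piece in an initial segment of a single-peaked ranking, hence in an interval. Conversely, cut the axis into pieces, each containing exactly one maximal interval of $S$. Rank $S$ first, from left to right. Then rank the other candidates by increasing distance from the interval of $S$ in their own piece. Within each piece, every initial segment is an interval.
\end{proof}

From now on we specify votes by their ballots.

\medskip\noindent\textbf{Problem definitions.}
In both problems, the input includes an axis on which all the given votes are $k$-peaked.

\problem{Control by Adding Votes ($r$-AV-$k$)}
{A candidate set, a candidate $p$, multisets of \emph{registered} and \emph{unregistered} votes, and a budget $R$.}
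{Can $p$ be made to win by adding at most $R$ unregistered votes to the registered ones?}

\problem{Control by Deleting Votes ($r$-DV-$k$)}
{A candidate set, a candidate $p$, a multiset of votes, and a budget $R$.}
{Can $p$ be made to win by deleting at most $R$ votes?}

Control by adding votes is a packing problem. Let $s(c)$ be the score of $c$ from the registered votes. Let $S_1,\dots,S_n$ list, with repetitions, the unregistered ballots that contain $p$, and put $t=\min\{R,n\}$. Define \emph{capacities}
\[
b(p)=t,\qquad b(c)=s(p)+t-s(c)-\delta\quad(c\ne p).
\]
The \emph{load} of $K\subseteq[n]$ on $c$ is the number of $i\in K$ with $c\in S_i$. Call $K$ \emph{feasible} if no load exceeds the corresponding capacity. A \emph{solution} is a feasible set of size $t$.

\begin{lemma}\label{l:pack}
An instance of $r$-AV-$k$ is a Yes-instance if and only if it has a solution.
\end{lemma}
\begin{proof}
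The lead of $p$ over another candidate cannot decrease when we omit a ballot without $p$ or add a ballot with $p$. So we may assume that exactly $t$ of the $S_i$, and no other ballots, are added. Then $p$ has score $s(p)+t$, and it wins exactly when every $c\ne p$ gains at most $b(c)$ points.
\end{proof}

\noindent\textbf{Remarks.}
All proofs hold for both values of $\delta$. Both problems are plainly in NP, and hardness for $k$ peaks implies hardness for more peaks. In our reductions, every ballot is a nonempty proper initial segment of its vote, and control never changes the candidate set. Thus, as in~\cite{YG}, the same instances prove hardness for Approval and for sincere-strategy preference-based Approval.

\section{2-Peaked Elections}

For a fixed ballot size, a second peak leaves control by adding votes tractable.

\begin{theorem}\label{t:alg}
For every constant $r$, the problem $r$-AV-2 can be solved in polynomial time.
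\end{theorem}

The bound on the ballot size cannot be dropped unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{t:av2}
When $r$ is given in the input, $r$-AV-2 is NP-complete.
\end{theorem}

For deleting votes, two peaks already give the same threshold as unrestricted preferences.

\begin{theorem}\label{t:dv}
For every constant $r\ge3$, the problem $r$-DV-2 is NP-complete.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:alg}}

We look for a solution in the sense of Lemma~\ref{l:pack}. If some capacity is negative, there is none, so assume that $\emptyset$ is feasible.

Number the candidates $1,2,\dots$ along the axis, and let $W=\{c:|c-p|<r\}$. By Lemma~\ref{l:ballot}, each $S_i$ consists of at most two intervals of at most $r$ candidates, and the one containing $p$ lies in $W$. Hence we can choose $a_i$ so that
\[
S_i\subseteq B_i:=W\cup\{c: a_i\le c<a_i+r\}.
\]
Sort the ballots so that $a_1\le\dots\le a_n$. Note that $p\in B_i$ and $|B_i|<3r$.

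\medskip\noindent\textbf{Algorithm.}
Start with $F_0=\{\emptyset\}$. For $i=1,\dots,n$, list the sets $A$ and $A\cup\{i\}$ for all $A\in F_{i-1}$, and discard the infeasible ones. Among sets with the same loads on $B_i$, keep only one. Call the result $F_i$. Accept if $F_n$ contains a set of size $t$.

\medskip
Loads lie between $0$ and $n$, so $|F_i|\le(n+1)^{3r}$ and the running time is polynomial. Every set kept is feasible, so acceptance is always correct.

Conversely, suppose that a solution exists. We show by induction on $i$ that some solution $K$ has $K\cap[i]\in F_i$; the case $i=n$ finishes the proof. The case $i=0$ is trivial. Let $K$ be a solution with $K\cap[i-1]\in F_{i-1}$. The feasible set $A=K\cap[i]$ is listed in step $i$, so some $A'\in F_i$ has the same loads on $B_i$. Put $K'=A'\cup(K\setminus A)$, and consider any candidate $c$.
\begin{itemize}
\item If $c\in B_i$, then $K'$ and $K$ have the same load on $c$. Taking $c=p$ gives $|K'|=t$.
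\item If $c\notin B_i$ and $c<a_i$, then no $S_j$ with $j>i$ contains $c$. So $K'$ has the same load on $c$ as the feasible set $A'$.
\item If $c\notin B_i$ and $c\ge a_i+r$, then no $S_j$ with $j\le i$ contains $c$. So $K'$ has the same load on $c$ as the feasible set $K$.
\end{itemize}
Thus $K'$ is a solution with $K'\cap[i]=A'\in F_i$. \qed

\subsection{Proof of Theorem~\ref{t:av2}}\label{s:av2}

All three reductions start from the following problem.

\problem{$\ell$-Interval Selection}
{A linearly ordered set $X$ and nonempty families $J_1,\dots,J_t$ of $\ell$-element intervals of $X$, where $t\ge2$.}
{Is there a \emph{selection}, that is, a choice of pairwise disjoint intervals $I_1\in J_1,\dots,I_t\in J_t$?}

\begin{lemma}\label{l:sel}
For every $\ell\ge2$, \textsc{$\ell$-Interval Selection} is NP-hard.
\end{lemma}
\begin{proof}
Take a nonempty \textsc{3-Sat} formula. For each variable $x$, replace its $q$ occurrences by new variables $x_1,\dots,x_q$, and force these to be equal by adding the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $q$. There are now $t\ge2$ clauses, and every variable occurs twice with one sign and once with the other.

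Give each variable its own $2\ell$ consecutive points of $X$, labeled $1,\dots,2\ell$. Assign
\[
\{1,\dots,\ell\}\quad\text{and}\quad\{\ell+1,\dots,2\ell\}
\]
to its two occurrences of equal sign, and $\{2,\dots,\ell+1\}$ to the third. The intervals of two different occurrences meet exactly when the literals are complementary. Let $J_j$ consist of the intervals of the occurrences in clause $j$. A selection is then a choice of one literal from each clause with no two complementary, and this exists exactly when the formula is satisfiable.
\end{proof}

We adjust scores in the same way in all the reductions. A \emph{filler} for a candidate $c$ is a ballot consisting of $c$ and $r-1$ new \emph{dummy} candidates. These dummies occur in no other ballot and are appended consecutively at the right end of the axis. Thus a filler is a union of at most two intervals.

In the two reductions for adding votes, we take $R=t$ and create at least $t$ unregistered ballots, all containing $p$. So the number $t$ of families is also the number $t$ in Lemma~\ref{l:pack}. We keep $s(p)=0$. Any non-dummy candidate $c\ne p$ can then be given any capacity $b(c)\in[t-1]$, by registering $t-\delta-b(c)$ fillers for $c$. Dummies have capacity $t-1-\delta\ge0$ and load $0$, so they can be ignored.

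Now take an instance of \textsc{2-Interval Selection}, and let $r=t+2$ and $R=t$.

\smallskip\noindent\textbf{Candidates and axis:} $X$, then $d_1,\dots,d_{2t-1}$, then the dummies. Let $p=d_t$.

\smallskip\noindent\textbf{Unregistered votes:} for each $j\in[t]$ and $I\in J_j$, the ballot $I\cup\{d_j,\dots,d_{j+t-1}\}$, said to be of \emph{type} $j$. It contains $p$ and is a union of two intervals.

\smallskip\noindent\textbf{Registered votes:} fillers giving $b(x)=1$ for $x\in X$, and $b(d_i)=i$ and $b(d_{t+i})=t-i$ for $i\in[t-1]$.

\smallskip
For $i\in[t-1]$, a ballot of type $j$ contains $d_i$ exactly when $j\le i$, and contains $d_{t+i}$ exactly when $j>i$. So $t$ ballots respect these two capacities if and only if exactly $i$ of them have type at most $i$. This holds for all $i$ if and only if there is one ballot of each type. The capacities on $X$ say that the chosen intervals are pairwise disjoint. Hence solutions correspond exactly to selections, and Lemmas~\ref{l:pack} and~\ref{l:sel} give the theorem. \qed

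\subsection{Proof of Theorem~\ref{t:dv}}

Take an instance of \textsc{$(r-1)$-Interval Selection}, and let $R=\sum_j|J_j|-t$.

\smallskip\noindent\textbf{Candidates and axis:} $e_1,\dots,e_t,p$, then $X$, then the dummies.

\smallskip\noindent\textbf{Votes:} $1+\delta$ fillers for $p$, and a \emph{main} ballot $I\cup\{e_j\}$ for each $j\in[t]$ and $I\in J_j$. Every ballot is a union of at most two intervals.

\smallskip
$(\Rightarrow)$ Given a selection, delete the $R$ main ballots that it does not use. Then $p$ has score $1+\delta$ and every other candidate has score at most $1$, so $p$ wins.

$(\Leftarrow)$ Suppose that $p$ wins after at most $R$ deletions. Its score is at most $1+\delta$, so every other score is at most $1$. The surviving main ballots are therefore pairwise disjoint, and there are at least $t$ of them. Each contains one of $e_1,\dots,e_t$, so there is exactly one for each $j$, and their intervals form a selection. \qed

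\section{3-Peaked Elections}

With a third peak, the name of a family can be placed away from $p$. A single candidate then does the work of the sliding block of Section~\ref{s:av2}, and $r$ stays constant.

\begin{theorem}\label{t:av3}
For every constant $r\ge4$, the problem $r$-AV-3 is NP-complete.
\end{theorem}
\begin{proof}
Take an instance of \textsc{$(r-2)$-Interval Selection}, and let $R=t$.

\smallskip\noindent\textbf{Candidates and axis:} $X$, then $e_1,\dots,e_t,p$, then the dummies.

\smallskip\noindent\textbf{Unregistered votes:} for each $j\in[t]$ and $I\in J_j$, the ballot $I\cup\{e_j,p\}$, which is a union of at most three intervals.

\smallskip\noindent\textbf{Registered votes:} fillers giving capacity $1$ to every candidate in $X\cup\{e_1,\dots,e_t\}$.

\smallskip
A solution consists of $t$ ballots, any two of which share only $p$. This means one ballot for each $j$, with pairwise disjoint intervals. So solutions correspond exactly to selections, and Lemmas~\ref{l:pack} and~\ref{l:sel} apply.
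\end{proof}

\section{Conclusion}

We have derived Yang and Guo's classification of vote control from one exchange argument and one interval gadget. The thresholds have a common explanation. Interval selection is hard for intervals of two points. Naming the family takes one more approval, which gives $r\ge3$ for deleting votes. Approving $p$ takes another, which gives $r\ge4$ for adding votes. With only two peaks, the name must share a block with $p$, and for constant $r$ there are only boundedly many such blocks.

The reductions for constant $r$ also work with the same pieces for all votes, which is the $k$-candidates partition domain studied in~\cite{Yang}. For Theorem~\ref{t:dv}, cut the axis after $p$. For Theorem~\ref{t:av3}, cut it just before $e_1$ and just before $p$. Every ballot meets every piece in an interval, possibly empty. The ranking in Lemma~\ref{l:ballot} then applies, with any piece missed by the ballot ranked from left to right.

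It would be interesting to know whether the degree of the polynomial in Theorem~\ref{t:alg} can be made independent of $r$.

\section*{Appendix}

Nothing above uses the representation lemma of Yang and Guo~\cite[Lemma~4]{YG}. They single it out as a result of separate interest, so we record a short proof of it, in a slightly stronger form. The use of trails to build interval representations goes back to the degree bound for the interval number~\cite{GW,West}.

\begin{lemma}
Let $G$ be a graph of maximum degree at most $3$. In polynomial time one can assign to each vertex a subset $[i,i+1]\cup\{j\}$ of the real line, with integers $i$ and $j\notin\{i,i+1\}$, so that two vertices are adjacent exactly when their sets meet.
\end{lemma}
\begin{proof}
Attach leaves until every vertex of $G$ has degree $3$. Then join all vertices, including the leaves, to a new vertex $z$. The resulting graph is connected and all its degrees are even, that of $z$ by the handshake lemma. Number its edges along an Euler tour starting at $z$. The tour passes through each vertex $u$ of $G$ twice, and one of these passages avoids the edge $uz$. So the other three edges at $u$ have numbers $i$, $i+1$ and $j$ for some $i,j$. Assign $[i,i+1]\cup\{j\}$ to $u$. Two such sets meet exactly when they share an integer, that is, when their vertices share an edge.
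\end{proof}

\end{document}
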